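\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\C}{\mathcal{C}}
\newcommand{\nn}{\|\cdot\|}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dens}{dens}

\newcounter{cnt1}
\newcounter{cnt2}
\newcommand{\blr}{\begin{list}{$($\roman{cnt1}$)$}
{\usecounter{cnt1} \setlength{\topsep}{0pt}
\setlength{\itemsep}{0pt}}}
\newcommand{\bla}{\begin{list}{$($\alph{cnt2}$)$}
{\usecounter{cnt2} \setlength{\topsep}{0pt}
\setlength{\itemsep}{0pt}}}
\newcommand{\el}{\end{list}}

\begin{document}

\title[The MIP without smooth points]{The (Uniform) Mazur Intersection Property without Smooth Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

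\subjclass[2020]{Primary 46B20; Secondary 46B03, 46B26}

\begin{abstract}
Phelps proved in 1960 that a Banach space $X$ has the Mazur Intersection Property (MIP) if the w*-strongly exposed points of $B(X^*)$ are norm dense in $S(X^*)$. We show that the converse is false. In fact, every Banach space is isometric to a $1$-complemented subspace of a space that has the uniform MIP and whose norm is nowhere G\^ateaux differentiable.

We also prove that a space with the MIP containing an infinite dimensional subspace with separable dual is Asplund if and only if each of its equivalent norms with the MIP has a point of Fr\'echet differentiability. On the other hand, every space with the MIP can be renormed to satisfy Phelps' condition.
\end{abstract}

\maketitle

\section{Introduction}
The Mazur Intersection Property (MIP) of a Banach space $X$ is the following statement:
\begin{quote}
{\it Each closed bounded convex subset of $X$ is an intersection of closed balls.}
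\end{quote}
Its study began with S.~Mazur \cite{Ma}, who derived it from Fr\'echet smoothness of the norm. R.~R.~Phelps \cite{Ph1} found that much less smoothness is enough, namely:
\begin{quote}
(P) \ {\it The derivatives of the norm at its Fr\'echet smooth points, that is, the w*-strongly exposed points of $B(X^*)$, are norm dense in $S(X^*)$.}
\end{quote}

The question whether (P) is also necessary goes back to \cite{Ph1}. J.~R.~Giles, D.~A.~Gregory and B.~Sims \cite{GGS} obtained a necessary and sufficient condition by putting w*-denting points in place of w*-strongly exposed points, and they examined the gap between the two conditions. There is no gap in Asplund spaces, and hence none in separable spaces, since a separable space with the MIP has separable dual. However, M.~Jim\'enez Sevilla and J.~P.~Moreno \cite{JM} proved that every Banach space embeds in a space with the MIP, so this does not settle the matter.

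Differentiability in spaces with the MIP was studied further in \cite{Ba, KG, GGJM}, and the subject is surveyed in \cite{GJM}. The recent note \cite{BG2} still records (P) only as a sufficient condition. To our knowledge, it has not even been decided whether a norm with the MIP must have a single Fr\'echet smooth point.

The same issue arises for the uniform MIP (UMIP) of Whitfield and Zizler \cite{WZ, BGG}, and for the versions of the MIP relative to a family $\C$ of bounded sets. Bandyopadhyay and Gothwal \cite{BG1} show that $\C$-smoothness implies the strong $\C$-MIP. The known conditions for the $\C$-MIP, collected in \cite[Theorem 2.6]{BG1}, are shown to be equivalent when there are sufficiently many norm attaining $\C$-denting points.

In this paper, we answer Phelps' question in the negative, and we show that the failure is general. Suppose $X$ has the MIP and contains an infinite dimensional subspace with separable dual, such as $c_0$ or a reflexive space. If $X$ is not Asplund, then every equivalent norm on $X$ can be approximated by norms that have the MIP and are nowhere Fr\'echet differentiable (Theorem~\ref{char}). Thus, for these spaces, the converse of Phelps' theorem holds for all renormings exactly when $X$ is Asplund.

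Uniformity does not help. We embed an arbitrary Banach space in a space with the UMIP whose norm is nowhere G\^ateaux differentiable, and in which no w*-denting point of the dual ball attains its norm (Theorem~\ref{umip}).

The isomorphic form of the question has the opposite answer. Every Banach space with the MIP, without exception, has an equivalent norm satisfying (P) (Theorem~\ref{iso}).

All three results are proved by adding countably many layers of vertices to a dual ball. Creating exposed points by perturbing a dense family is familiar from the work of Partington \cite{Pa} and Schachermayer \cite{Sc}. Extracting convexly independent families from the MIP is an idea from \cite{JM}, and the nowhere differentiable norms of non-Asplund spaces come from \cite{LW}. What is new is the position of the layers. It ensures that the norm of every vector is attained on one layer or on the initial ball. Each of these can be thickened so that it produces no smooth point.

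The last section lists the resulting implications, some concrete examples and the case that remains open.

\section{Preliminaries}

All Banach spaces are over the reals and all subspaces are closed. We write $B(X)$ and $S(X)$ for the closed unit ball and the unit sphere of $X$, and $B(x,r)$ and $B[x,r]$ for the open and closed balls with centre $x$ and radius $r$. The distance from $x$ to a set $A$ is $d(x,A)$, with $d(x,\emptyset)=\infty$. The annihilator of $Y\subseteq X$ is $Y^\perp$, and $\dens X$ is the density character of $X$.

For a continuous seminorm $\nu$ on $X$, let $K(\nu)=\{f\in X^* : f\leq\nu\}$. This is the w*-compact convex set with support function $\nu$. Hence
\[
K(\nu_1+\nu_2)=K(\nu_1)+K(\nu_2),\quad K(\max\{\nu_1,\nu_2\})=\co(K(\nu_1)\cup K(\nu_2)).
\]
If $M$ is an equivalent norm, its dual norm is denoted by $M^*$, so that $K(M)$ is the unit ball of $M^*$. For a bounded symmetric set $P\subseteq X^*$, we put $\nu_P(x)=\sup_{p\in P}p(x)$, with $\nu_\emptyset=0$.

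\begin{definition} \rm \bla
\item For $x\in S(X)$ and $0<\del<1$, the set
\[
S(B(X^*),x,\del)=\{f\in B(X^*): f(x)>1-\del\}
\]
is called a \emph{w*-slice} of $B(X^*)$.
\item A point $f\in S(X^*)$ is \emph{w*-denting} if it lies in w*-slices of arbitrarily small diameter. It is \emph{w*-semidenting} if each ball $B(f,\e)$ contains a w*-slice.
\item A point $x\in S(X)$ is \emph{smooth} (resp.\ \emph{Fr\'echet smooth}) if the norm is G\^ateaux (resp.\ Fr\'echet) differentiable at $x$.
\item $X$ has the \emph{UMIP} if for all $\e>0$ and $a\geq2$ there is $R>0$ with the following property. Each closed convex set $A$ of diameter at most $a$ with $d(0,A)\geq\e$ lies in a closed ball $B$ of radius at most $R$ with $d(0,B)\geq\e/2$.
\el
\end{definition}

We will use the following known results.

\begin{theorem} \label{known}
Let $X$ be a Banach space.
\bla
\item \cite{GGS, CL} $X$ has the MIP if and only if every $f\in S(X^*)$ is w*-semidenting.
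\item \cite[Theorem 2.11]{BGG} $X$ has the UMIP if and only if for each $\e>0$ there is $0<\del<1$ such that every ball $B(f,\e)$, $f\in S(X^*)$, contains a w*-slice $S(B(X^*),x,\del)$.
\item \cite{LW}, \cite[Section I.5]{DGZ} If $X$ is not Asplund, then it has an equivalent norm that is nowhere Fr\'echet differentiable.
\item \cite{NP} If a subspace $Y$ and the quotient $X/Y$ are Asplund, then so is $X$.
\el
\end{theorem}

A continuous convex function $\varphi$ is G\^ateaux differentiable at $x$ if and only if
\[
\varphi(x+th)+\varphi(x-th)-2\varphi(x)=o(t)\quad (t\to0)
\]
for each $h\in B(X)$. It is Fr\'echet differentiable at $x$ if and only if this holds uniformly in $h\in B(X)$ (see \cite[Chapter 1]{Ph2}).

\begin{lemma} \label{transfer}
Let $N$, $\nu$ and $\rho$ be continuous seminorms and $\eta>0$. Suppose $\nu+\eta\rho\leq N$, with equality at $x$. If $N$ is Fr\'echet (resp.\ G\^ateaux) differentiable at $x$, then so is $\rho$.
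\end{lemma}

\begin{proof}
Since $\nu$ and $\rho$ are convex, for every $h\in X$,
\[
0\leq\eta\big(\rho(x+h)+\rho(x-h)-2\rho(x)\big)\leq N(x+h)+N(x-h)-2N(x). \qedhere
\]
\end{proof}

\section{Adding vertices to the dual ball}

\begin{definition} \label{exp} \rm
Let $M$ be an equivalent norm on $X$ and $\gamma>0$. A symmetric set $P\subseteq X^*$ is \emph{$\gamma$-exposed over $M$} if for each $p\in P$ there is $z\in X$ such that
\[
M(z)\leq1,\qquad p(z)\geq1+\gamma,\qquad q(z)\leq1\ \mbox{ for all } q\in P\setminus\{p\}.
\]
\end{definition}

All our norms are built as follows.

\begin{definition} \label{layer} \rm
Let $N_0$ be an equivalent norm on $X$ and let $\rho\leq N_0$ be a seminorm. Put $M_0=N_0$. For $n=1,2,\ldots$, choose successively
\blr
\item $\del_n>0$, with $\del_1\leq1/10$ and $\del_n\leq\gamma_{n-1}^2/20$ for $n\geq2$;
\item $0<\gamma_n\leq\del_n$ and a symmetric set $P_n\subseteq X^*$, possibly empty, that is $\gamma_n$-exposed over $M_{n-1}$ and satisfies $M_{n-1}^*(p)\leq1+\del_n$ for all $p\in P_n$;
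\el
and put
\[
N_n=\nu_{P_n}+\tfrac12\gamma_n^2\rho,\qquad M_n=\max\{M_{n-1},N_n\}.
\]
We call $N=\sup_{n\geq0}N_n=\lim_n M_n$ the \emph{layered norm} given by these choices.
\end{definition}

Notice that at step $n$ we are free to take $\del_n$ as small as we wish. The first lemma says that later layers do not destroy the small slices made by earlier ones.

\begin{lemma} \label{slice}
Let $N$ be a layered norm and $n\geq1$.
\bla
\item $M_{n-1}\leq N\leq(1+8\del_n)M_{n-1}$ and $N\leq 2N_0$.
\item For each $p\in P_n$, there is $x\in X$ with $N(x)=1$ such that
\[
S(K(N),x,\gamma_n^2/2)\subseteq\{f\in X^*: N^*(f-p)\leq9\gamma_n\}.
\]
\el
\end{lemma}

\begin{proof}
$(a)$: We have $M_j\leq(1+2\del_j)M_{j-1}$ for all $j$, and $\sum_{j\geq n}\del_j\leq2\del_n$. So $N\leq e^{4\del_1}N_0\leq2N_0$, and
\begin{equation} \label{tail}
0\leq N-M_{n-1}\leq\sum_{j\geq n}2\del_jM_{j-1}\leq8\del_nN_0.
\end{equation}

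$(b)$: Write $M=M_{n-1}$, $P=P_n$ and $\gamma=\gamma_n$. Since $8\del_{n+1}\leq\gamma^2/2$, (\ref{tail}) for $n+1$ gives
\[
N\leq\max\{M,\nu_P\}+\gamma^2M.
\]
Let $L$ be the w*-closed convex hull of $K(M)\cup(P\setminus\{p\})$. Then every $f\in K(N)$ can be written as
\[
f=\lambda p+(1-\lambda)l+e,\qquad 0\leq\lambda\leq1,\ \ l\in L,\ \ M^*(e)\leq\gamma^2.
\]
Choose $z$ for $p$ as in Definition~\ref{exp}. Then $l(z)\leq1\leq p(z)-\gamma$, so
\[
f(z)\leq p(z)-(1-\lambda)\gamma+\gamma^2.
\]
Also $p(z)\leq N(z)\leq2$. Put $x=z/N(z)$. If $f(x)>1-\gamma^2/2$, then $f(z)>p(z)-\gamma^2$, and hence $1-\lambda<2\gamma$. As $M^*\leq2$ on $L\cup\{p\}$,
\[
N^*(f-p)\leq M^*(f-p)\leq4(1-\lambda)+\gamma^2\leq9\gamma. \qedhere
\]
\end{proof}

Next we show that a uniformly convexly independent family can be placed just outside the dual ball of \emph{any} equivalent norm.

\begin{lemma} \label{lift}
Let $G\subseteq S(X^*)$ be symmetric and $0<\beta\leq1$. Suppose that for each $g\in G$ there is $y_g\in2B(X)$ with $g(y_g)=1$ and $h(y_g)\leq1-\beta$ for all $h\in G\setminus\{g\}$.

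Then for every equivalent norm $M$ and $0<\del<1$, there are $0<\gamma\leq\del$ and numbers $a_g=a_{-g}>0$ such that $P=\{a_gg: g\in G\}$ is $\gamma$-exposed over $M$ and $1\leq M^*\leq1+\del$ on $P$.
\end{lemma}

\begin{proof}
Let $C\geq1$ satisfy $C^{-1}\nn\leq M\leq C\nn$. Put
\[
s=\frac{\del}{2C},\qquad a_g=\frac{1+\del}{M^*(g)+s(1-\beta)},\qquad\gamma=\frac{s\beta}{2(C+1)}.
\]
Clearly $M^*(a_gg)\leq1+\del$. Given $g\in G$, choose $x$ with $M(x)\leq1$ and $g(x)>M^*(g)-s\beta/2$. Let $z=(x+sy_g)/(1+\del)$. Then $M(z)\leq1$, and for $h\in G\setminus\{g\}$,
\[
a_hh(z)=\frac{h(x)+sh(y_g)}{M^*(h)+s(1-\beta)}\leq1,\qquad
a_gg(z)=\frac{g(x)+s}{M^*(g)+s(1-\beta)}\geq1+\gamma.
\]
The last inequality also shows that $M^*(a_gg)\geq1$.
\end{proof}

The MIP supplies such families, and we can prescribe where they lie. Fix a sequence $(r_n)$ in $\{1/k:k\in\mathbb N\}$ in which every $1/k$ occurs infinitely often. Given a symmetric set $E_n\subseteq S(X^*)$, let $T_n$ be the set of all $g\in E_n$ for which there is $y\in2B(X)$ with
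\[
g(y)=1\quad\mbox{and}\quad\{h\in B(X^*): h(y)>1-1/n\}\subseteq B(g,r_n).
\]
The set $T_n$ is symmetric. Let $G_n$ be a maximal symmetric subset of $T_n$ whose distinct points are at distance at least $r_n$ from each other.

Then $G_n$ satisfies the hypothesis of Lemma~\ref{lift} with $\beta=1/n$. So, given $N_0$ and $\rho$, we can build a layered norm in which $P_n$ is obtained by applying Lemma~\ref{lift} to $G_n$, $M_{n-1}$ and $\del_n$. We say that such a layered norm is \emph{based on} $(E_n)$. The set $E_n$ is allowed to depend on $G_1,\ldots,G_{n-1}$.

\begin{lemma} \label{mip}
Let $(X,\nn)$ have the MIP. Suppose $d(f,E_n)\to0$ for every $f\in S(X^*)$, and let $N$ be a layered norm based on $(E_n)$. Then
\[
\liminf_nd(f,P_n)=0\quad\mbox{whenever } N^*(f)=1,
\]
and $(X,N)$ has the MIP.
\end{lemma}

\begin{proof}
We first show that $\liminf_nd(f,G_n)=0$ for $f\in S(X^*)$. Fix $k\in\mathbb N$. By Theorem~\ref{known}$(a)$, there is a w*-slice
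\[
S=S(B(X^*),x,\alpha)\subseteq B(f,1/(2k)).
\]
Take $f_0\in S(X^*)$ with $f_0(x)=1$, and $g_n\in E_n$ with $g_n\to f_0$. For large $n$, we have $g_n\in S$, the vector $y_n=x/g_n(x)$ lies in $2B(X)$, and
\[
\{h\in B(X^*): h(y_n)>1-1/n\}\subseteq S\subseteq B(g_n,1/k).
\]
So $g_n\in T_n$ for all large $n$ with $r_n=1/k$. For these $n$, maximality gives $d(g_n,G_n)<1/k$, and hence $d(f,G_n)<2/k$. This proves the claim.

Now let $N^*(f)=1$. Along a subsequence, there are $g_n\in G_n$ with $g_n\to f/\|f\|$. Let $p_n\in P_n$ be the corresponding positive multiple of $g_n$. Since $M_{n-1}^*(p_n)\to1$, Lemma~\ref{slice}$(a)$ gives $N^*(p_n)\to1$. Therefore $p_n\to f$. By Lemma~\ref{slice}$(b)$, $f$ is a w*-semidenting point of $K(N)$.
\end{proof}

\section{The MIP without Fr\'echet smooth points}

The next theorem is the main step. It produces norms with the MIP that are no smoother than a prescribed seminorm.

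\begin{theorem} \label{main}
Let $X$ have the MIP and let $Y\subseteq X$ be an infinite dimensional subspace with separable dual. Let $\rho$ be a continuous seminorm on $X$ that vanishes on $Y$. For every equivalent norm $|\cdot|$ on $X$ and every $\e>0$, there is a norm $N$ such that
\bla
\item $|\cdot|\leq N\leq(1+\e)|\cdot|$;
\item $(X,N)$ has the MIP;
\item if $N$ is Fr\'echet (resp.\ G\^ateaux) differentiable at a point $x$, then so is $\rho$.
\el
\end{theorem}

\begin{proof}
Let $\nn$ be the given norm with the MIP. After multiplying $\rho$ by a positive constant, we may assume $\rho\leq|\cdot|$. Put $N_0=|\cdot|+\eta\rho$, where $\eta>0$ is small.

Let $(h_k)$ be a linearly independent sequence whose span is dense in $Y^*$, and put
\[
Y_n=\{y\in Y: h_k(y)=0\mbox{ for all }k<n\}.
\]
The subspaces $Y_n$ decrease strictly. For each $f\in X^*$,
\[
d(f,Y_n^\perp)=\|f|_{Y_n}\|\leq d\big(f|_Y,\operatorname{span}\{h_k:k<n\}\big)\to0.
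\]
By the Riesz lemma and the Hahn--Banach theorem, there are $u_n\in S(Y_n)$ and $e_n\in S(X^*)\cap Y_{n+1}^\perp$ with $e_n(u_n)>1/2$. Define
\[
E_n=\{g\in S(X^*)\cap Y_{n+1}^\perp: |g(u_n)|\geq1/n\}.
\]
Given $f\in S(X^*)$, take $f_n\in Y_n^\perp$ with $f_n\to f$. The normalisations of $f_n+4e_n/n$ belong to $E_n$ for large $n$ and converge to $f$. Thus $d(f,E_n)\to0$.

Let $N$ be a layered norm based on $(E_n)$, with $\del_n\leq1/n^2$. By Lemma~\ref{slice}$(a)$, condition $(a)$ holds if $\eta$ and $\del_1$ are small enough. Lemma~\ref{mip} gives $(b)$.

To prove $(c)$, fix $C\geq1$ such that $C^{-1}\nn\leq N_0$ and $2N_0\leq C\nn$. Then all the norms $M_n$, and their duals, lie between $C^{-1}\nn$ and $C\nn$.

\textsc{Claim:} If $N_n(x)>M_{n-1}(x)$, then $N_0(x)\geq(1-2C^2/n)M_{n-1}(x)$.

We may assume $M_{n-1}(x)=1$. Since $\frac12\gamma_n^2\rho(x)\leq\del_n$, there is $p\in P_n$ with $p(x)>1-\del_n$. This $p$ is a multiple of an element of $E_n$, and $\|p\|\geq M_{n-1}^*(p)/C\geq1/C$. So $|p(u_n)|\geq1/(Cn)$.

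Let $s=(1-N_0(x))/C\geq0$. Then $N_0(x\pm su_n)\leq1$. For $1\leq j<n$, the seminorm $N_j$ vanishes on $Y_{j+1}$, which contains $u_n$. So $N_j(x\pm su_n)=N_j(x)\leq1$. It follows that $M_{n-1}(x\pm su_n)\leq1$, and therefore
\[
1+\del_n\geq p(x)+s|p(u_n)|>1-\del_n+\frac{s}{Cn}.
\]
Thus $1-N_0(x)=Cs<2C^2n\del_n\leq2C^2/n$, which proves the claim.

Now fix $x\in X$. If $N_n(x)>M_{n-1}(x)$ for infinitely many $n$, then the claim gives $N(x)=N_0(x)$. Otherwise, the sequence $(M_n(x))$ is eventually constant. In both cases,
\[
N(x)=N_j(x)\quad\mbox{for some }j\geq0.
\]
Every $N_j$ is the sum of a seminorm and a positive multiple of $\rho$, and $N_j\leq N$. So $(c)$ follows from Lemma~\ref{transfer}.
\end{proof}

We can now say when the converse of Phelps' theorem holds.

\begin{theorem} \label{char}
Let $X$ be a Banach space with the MIP that contains an infinite dimensional subspace with separable dual. Then the following are equivalent:
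\bla
\item $X$ is an Asplund space.
\item Every equivalent norm on $X$ with the MIP satisfies {\rm (P)}.
\item Every equivalent norm on $X$ with the MIP has a Fr\'echet smooth point.
\el
If these conditions fail, then every equivalent norm on $X$ can be approximated, uniformly on bounded sets, by nowhere Fr\'echet differentiable norms with the MIP.
\end{theorem}

\begin{proof}
$(a)\implies(b)$: This is well known. Give $X$ any equivalent norm with the MIP. For $f\in S(X^*)$ and $\e>0$, take a w*-slice $S(B(X^*),x,\del)\subseteq B(f,\e)$. Since $X$ is Asplund, there is a Fr\'echet smooth point $x'\in S(X)$ with $\|x-x'\|<\del$. The derivative of the norm at $x'$ lies in this slice.

$(b)\implies(c)$ is clear.

$(c)\implies(a)$: Suppose $X$ is not Asplund. Let $Y$ be an infinite dimensional subspace with separable dual and let $Q:X\to X/Y$ be the quotient map. By Theorem~\ref{known}$(d)$, $X/Y$ is not Asplund. So it has an equivalent norm $\nu$ that is nowhere Fr\'echet differentiable. As $Q$ is open, the seminorm $\rho=\nu\circ Q$ is nowhere Fr\'echet differentiable on $X$. Applying Theorem~\ref{main} to $\rho$, we see that $(c)$ fails, and we also obtain the last assertion.
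\end{proof}

The MIP is preserved by $\ell_2$-sums \cite{BR}. So we obtain a statement about all spaces with the MIP.

\begin{corollary}
A Banach space $X$ with the MIP is Asplund if and only if every equivalent norm on $X\oplus\ell_2$ with the MIP has a Fr\'echet smooth point.
\end{corollary}

\section{The UMIP without smooth points}

For the UMIP, each layer has to be a fine net in the whole dual sphere. So it can no longer vanish on a fixed subspace, as it did in Theorem~\ref{main}. Instead, we attach to each vertex its own coordinate in $c_0(\Gamma)$, and arrange that the vertex has no effect at points where this coordinate is small.

\begin{theorem} \label{umip}
Every Banach space $E$ is isometric to a $1$-complemented subspace of a Banach space $X$ such that
\bla
\item $X$ has the UMIP;
\item the norm of $X$ is nowhere G\^ateaux differentiable;
\item no w*-denting point of $B(X^*)$ attains its norm.
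\el
\end{theorem}

\begin{proof}
Let $\kappa=\dens(E\oplus\ell_1(\omega_1))^*$. Let $\Gamma$ be the union of disjoint sets $\Gamma_1,\Gamma_2,\ldots$, each of cardinality $\kappa$. On $X=E\oplus\ell_1(\omega_1)\oplus c_0(\Gamma)$, put
\[
\|(v,w,c)\|=\max\{\|v\|,\|w\|_1,\|c\|_\infty\},\quad\rho(v,w,c)=\|w\|_1,\quad N_0=\nn+\rho.
\]
For $\alpha\in\Gamma$, let $e_\alpha\in X$ and $e_\alpha^*\in X^*$ be the corresponding unit vector and coordinate functional. The \emph{support} of a vector or functional will mean the set of its non-zero coordinates in $\Gamma$. Finitely supported elements are dense in $X$ and in $X^*$, and $\dens X^*=\kappa$.

We construct a layered norm while maintaining the following property.
\begin{quote}
$(*_n)$ \ If $x$ is finitely supported and $M_{n-1}(x)\leq1$, then $M_{n-1}(x+\frac12e_\alpha)\leq1$ for all but finitely many $\alpha\in\bigcup_{m\geq n}\Gamma_m$.
\end{quote}
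If $N_0(x)\leq1$, then $\rho(x)\leq1/2$. So for $\alpha$ outside the support of $x$,
\[
N_0(x+\tfrac12e_\alpha)=\max\{\|x\|,\tfrac12\}+\rho(x)\leq1.
\]
Thus $(*_1)$ holds.

\textsc{Step I:} \emph{Construction of the $n$-th layer.}

Assume $(*_n)$, and write $M=M_{n-1}$ and $\e=2^{-n}$. Since $\nn\leq M\leq2N_0$, we have $M(e_\alpha)\leq2$ and $M^*(e_\alpha^*)\leq1$. Choose $\del=\del_n\leq\e/24$ as in Definition~\ref{layer}, and put $\gamma=\gamma_n=\del\e/8$. Let $(t_\xi)_{\xi<\kappa}$ be a family of finitely supported functionals that is dense in the unit sphere of $M^*$.

By recursion on $\xi<\kappa$, we choose $\alpha_\xi\in\Gamma_n$ and finitely supported $g_\xi\in X^*$ and $x_\xi\in X$. First take a finitely supported $u\in X$ with $M(u)\leq1$ and $t_\xi(u)>1-\e/8$. By $(*_n)$, we can choose $\alpha_\xi\in\Gamma_n$ such that
\blr
\item $M(u+\frac12e_{\alpha_\xi})\leq1$;
\item $\alpha_\xi$ is outside the supports of $u$, of $t_\xi$, and of $g_\zeta$ and $x_\zeta$ for all $\zeta<\xi$.
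\el
Indeed, these conditions exclude fewer than $\kappa$ indices. Evaluating at $u+\frac12e_{\alpha_\xi}$, we see that
\begin{equation} \label{size}
1+3\e/8\leq M^*(t_\xi+\e e_{\alpha_\xi}^*)\leq1+\e.
\end{equation}
Put
\[
g_\xi=\frac{t_\xi+\e e_{\alpha_\xi}^*}{M^*(t_\xi+\e e_{\alpha_\xi}^*)},
\]
and choose a finitely supported $x_\xi$ with $M(x_\xi)\leq1$ and $g_\xi(x_\xi)>1-\gamma$. This completes the recursion. Notice that $g_\xi(e_{\alpha_\xi})\geq\e/2$. In particular, the $\alpha_\xi$ are distinct.

Let $p_\xi=(1+\del)g_\xi$ and $P_n=\{\pm p_\xi:\xi<\kappa\}$. If $|e_{\alpha_\xi}^*(x)|\leq M(x)/4$, then by (\ref{size}),
\[
|g_\xi(x)|\leq\frac{1+\e/4}{1+3\e/8}\,M(x)\leq(1-\e/12)M(x).
\]
As $\frac12\gamma^2\leq\del\leq\e/24$ and $\rho\leq M$, we get
\begin{equation} \label{off}
|e_{\alpha_\xi}^*(x)|\leq M(x)/4\ \implies\ |p_\xi(x)|+\tfrac12\gamma^2\rho(x)\leq M(x).
\end{equation}

To see that $P_n$ is $\gamma$-exposed over $M$, let $z_\xi=(x_\xi+\frac{\del}{2}e_{\alpha_\xi})/(1+\del)$. Then $M(z_\xi)\leq1$ and
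\[
p_\xi(z_\xi)\geq1-\gamma+\del\e/4=1+\gamma.
\]
If $\zeta<\xi$, then $g_\zeta(e_{\alpha_\xi})=0$, so $|p_\zeta(z_\xi)|=|g_\zeta(x_\xi)|\leq1$. If $\zeta>\xi$, then $e_{\alpha_\zeta}^*(z_\xi)=0$, so $|p_\zeta(z_\xi)|\leq1$ by (\ref{off}). Thus $z_\xi$ works for $p_\xi$, and $-z_\xi$ works for $-p_\xi$.

It remains to check $(*_{n+1})$. Let $x$ be finitely supported with $M_n(x)\leq1$. Let $I$ be the finite set of those $\xi$ for which $\alpha_\xi$ is in the support of $x$. For all but finitely many $\alpha\in\bigcup_{m>n}\Gamma_m$, the vector $x'=x+\frac12e_\alpha$ satisfies $M(x')\leq1$ and $p_\xi(x')=p_\xi(x)$ for all $\xi\in I$. Also $\rho(x')=\rho(x)$. So
\[
|p_\xi(x')|+\tfrac12\gamma^2\rho(x')\leq1
\]
for $\xi\in I$. The same inequality holds for $\xi\notin I$ by (\ref{off}), because then $e_{\alpha_\xi}^*(x')=0$. Hence $M_n(x')\leq1$.

\textsc{Step II:} \emph{Properties of the layered norm $N$.}

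By (\ref{off}), $N=N_0$ on $E$. Also $N(v,w,c)\geq\|v\|$. So $E$ is isometrically embedded and $1$-complemented in $(X,N)$.

In the notation of Step I, $M^*(p_\xi-t_\xi)\leq2\e+\del$. So every point of the unit sphere of $M_{n-1}^*$ is within $M_{n-1}^*$-distance $4\cdot2^{-n}$ of a point of $P_n$. If $N^*(f)=1$, then $1\leq M_{n-1}^*(f)\leq1+8\del_n$ by Lemma~\ref{slice}$(a)$. So there is $p\in P_n$ with $N^*(f-p)\leq8\del_n+4\cdot2^{-n}$. By Lemma~\ref{slice}$(b)$, the open $N^*$-ball with centre $f$ and radius $5\cdot2^{-n}$ contains a w*-slice $S(K(N),x,\gamma_n^2/2)$. Since $\gamma_n$ does not depend on $f$, Theorem~\ref{known}$(b)$ gives $(a)$.

Now let $f(x)=N(x)=N^*(f)=1$. Only finitely many $\alpha\in\Gamma$ satisfy $|e_\alpha^*(x)|\geq\|x\|/8$. So there are $m\in\mathbb N$ and a neighbourhood $U$ of $x$ such that
\[
|e_\alpha^*(x')|\leq\|x'\|/4\quad\mbox{for all } x'\in U \mbox{ and } \alpha\in\textstyle\bigcup_{n>m}\Gamma_n.
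\]
By (\ref{off}), $N=M_m$ on $U$. The convex function $M_m-f$ therefore has a local minimum at $x$, with value $0$. Hence
\[
f\in K(M_m)=\co\bigcup_{j\leq m}K(N_j).
\]
Each $K(N_j)$ is the sum of a convex set and a positive multiple of $K(\rho)$. It follows that, for some $a\in X^*$, $w\in K(\rho)$ and $\eta>0$,
\[
f=a+\eta w\quad\mbox{and}\quad a+\eta K(\rho)\subseteq K(N).
\]

Here $K(\rho)$ is the unit ball of the summand $\ell_\infty(\omega_1)$ of $X^*$. Let $y\in X$ be arbitrary. The $\ell_1(\omega_1)$-component of $y$ vanishes at some coordinate. Replacing that coordinate of $w$ by $1$ and by $-1$, we get $f_+,f_-\in K(N)$ with
\[
f_+(y)=f_-(y)=f(y)\quad\mbox{and}\quad N^*(f_+-f_-)\geq\eta/2,
\]
where we have used $N\leq4\nn$. Taking $y=x$ shows that $x$ is not a smooth point, which proves $(b)$. Since $y$ is arbitrary, every w*-slice containing $f$ has diameter at least $\eta/2$. This proves $(c)$.
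\end{proof}

\section{Phelps' condition after renorming}

If one equivalent norm on $X$ has the MIP, then such norms are residual \cite{Ge}. We now show that the norms satisfying (P) are at least dense. For this, we use layers without any thickening and keep each layer away from the earlier ones.

\begin{theorem} \label{iso}
Let $X$ have the MIP. For every equivalent norm $|\cdot|$ on $X$ and every $\e>0$, there is a norm $N$ satisfying {\rm (P)} such that $|\cdot|\leq N\leq(1+\e)|\cdot|$.
\end{theorem}

\begin{proof}
We may assume $\dim X\geq2$. Take $N_0=|\cdot|$ and $\rho=0$, and let $C$ be as in the proof of Theorem~\ref{main}. Put $\e_n=\min\{1/n,r_1/3,\ldots,r_n/3\}$ and $d_n=\e_n/(4n)$, and define successively
\[
E_n=\{g\in S(X^*): d(g,G_1\cup\cdots\cup G_{n-1})\geq d_n\}.
\]

Let $f\in S(X^*)$. As $S(X^*)$ is connected, it contains points $f_1,\ldots,f_n$ with $\|f_i-f\|=2id_n$. The balls $B(f_i,d_n)$ are disjoint and lie in $B[f,\e_n]$. The latter ball contains at most one point of each $G_j$, $j<n$. So some $f_i$ belongs to $E_n$, and $d(f,E_n)\leq1/n$.

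Write $\theta_j=\gamma_j/(2C)$. Let $N$ be a layered norm based on $(E_n)$ such that $8\del_1\leq\e$ and
\begin{equation} \label{small}
3\del_n\leq\frac{2^{-n}\theta_jd_n}{2C}\quad\mbox{for all }j<n.
\end{equation}
Then $|\cdot|\leq N\leq(1+\e)|\cdot|$.

Fix $j\geq1$ and $p\in P_j$, and choose $z$ as in Definition~\ref{exp}. For $n\geq j$, let $B_n=B[z,(\frac12+2^{j-n-1})\theta_j]$. We show by induction that $M_n=p$ on $B_n$.

On $B_j=B[z,\theta_j]$, we have $1+\gamma_j/2\leq p\leq3$. On the same ball, $M_{j-1}$ and the other members of $P_j$ are at most $1+\gamma_j/2$. So $M_j=p$ on $B_j$.

Let $n>j$ and suppose $M_{n-1}=p$ on $B_{n-1}$. Take $q\in P_n$ and put $w=q-(1+\del_n)p$. Since $q\leq(1+\del_n)M_{n-1}$, we have $w\leq0$ on $B_{n-1}$. The radii of $B_{n-1}$ and $B_n$ differ by at least $2^{-n}\theta_j$. So $w\leq-2^{-n}\theta_j\|w\|$ on $B_n$. Moreover, $q/\|q\|\in E_n$ and $p/\|p\|\in G_j$. Therefore
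\[
d_n\leq\left\|\frac{q}{\|q\|}-\frac{p}{\|p\|}\right\|\leq\frac{2\|w\|}{\|q\|}\leq2C\|w\|.
\]
By (\ref{small}), $q=p+\del_np+w\leq p$ on $B_n$. Hence $M_n=p$ on $B_n$.

It follows that $N=p$ on $B[z,\theta_j/2]$. So $N$ is Fr\'echet differentiable at $z$ with derivative $p$. By Lemma~\ref{mip}, these derivatives are dense in the unit sphere of $N^*$.
\end{proof}

\begin{corollary}
A Banach space has an equivalent norm with the MIP if and only if it has an equivalent norm satisfying {\rm (P)}.
\end{corollary}

\section{Summary}

For a fixed norm, the properties considered above are related as follows.
\[
\begin{array}{ccccc}
 & & \mbox{(P)} & \Rightarrow & \mbox{there is a Fr\'echet smooth point}\\
 & & \Downarrow\ \not\Uparrow & & \Downarrow\\
\mbox{UMIP} & \Rightarrow & \mbox{MIP} & \not\Rightarrow & \mbox{there is a smooth point}
\end{array}
\]
Both non-implications persist when the MIP is replaced by the UMIP. Up to renorming, (P) and the MIP are the same property.

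\subsection*{Examples}
\begin{itemize}
\item By \cite{JM}, $X$ has an equivalent norm with the MIP if $X^*$ has a fundamental biorthogonal system whose coefficient functionals lie in $X$. This applies to $Z\oplus\ell_2(\Gamma\times\mathbb N)$ whenever $(t_\alpha)_{\alpha\in\Gamma}$ is dense in $Z^*$. Indeed, the functionals $t_\alpha+e_{\alpha,n}^*$ are biorthogonal to the vectors $e_{\alpha,n}$, and their averages over $n$ converge to $t_\alpha$.

So, by Theorem~\ref{char}, $\ell_1\oplus\ell_2(\mathfrak c)$ has an equivalent norm with the MIP and no Fr\'echet smooth point. This space is weakly compactly generated and has the Radon--Nikod\'ym property.

\item The density $\mathfrak c$ in this example is the least possible. The MIP implies $\dens X^*=\dens X$ \cite{GGS}, while the dual of a non-Asplund space has density at least $\mathfrak c$ \cite{St}.

\item Apply Theorem~\ref{main} to $\ell_1(\omega_1)\oplus\ell_2(2^{\aleph_1})$, with $\rho$ the norm of the first summand. We get a space with the Radon--Nikod\'ym property and the MIP that has no smooth point.

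\item The spaces in Theorem~\ref{umip} have the strong $\C$-UMIP of \cite{BG1} for every compatible class $\C$. Yet their norms are $\C$-smooth at no point. So \cite[Corollary 3.8]{BG1} has no converse, even at a single point. For the class of all bounded sets, the subset of $S(X)$ that is assumed to be dense in the last part of \cite[Theorem 2.6]{BG1} is empty in these spaces.
\end{itemize}

We do not know whether Theorem~\ref{char} remains true for spaces with the MIP in which every infinite dimensional subspace has non-separable dual.

\begin{thebibliography}{10}
\bibitem{Ba} P. Bandyopadhyay, \emph{The Mazur Intersection Property in Banach Spaces and Related Topics}, Ph.D. Thesis, Indian Statistical Institute, Calcutta, 1991.

\bibitem{BGG} P. Bandyopadhyay, J. Ganesh, D. Gothwal, \emph{On uniform Mazur intersection property}, Studia Math. 260 (2021), 273--283.

\bibitem{BG1} P. Bandyopadhyay, D. Gothwal, \emph{The generalised (uniform) Mazur intersection property}, arXiv:2301.01974.

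\bibitem{BG2} P. Bandyopadhyay, D. Gothwal, \emph{A short note on hereditary Mazur intersection property}, arXiv:2602.17153.

\bibitem{BR} P. Bandyopadhyay, A. K. Roy, \emph{Some stability results for Banach spaces with the Mazur intersection property}, Indag. Math. (N.S.) 1 (1990), 137--154.

\bibitem{CL} D. Chen, B.-L. Lin, \emph{On B-convex and Mazur sets of Banach spaces}, Bull. Pol. Acad. Sci. Math. 43 (1995), 191--198.

\bibitem{DGZ} R. Deville, G. Godefroy, V. Zizler, \emph{Smoothness and Renormings in Banach Spaces}, Pitman Monographs 64, Longman, Harlow, 1993.

\bibitem{Ge} P. G. Georgiev, \emph{On the residuality of the set of norms having Mazur's intersection property}, Math. Balkanica 5 (1991), 20--26.

\bibitem{GGJM} P. G. Georgiev, A. S. Granero, M. Jim\'enez Sevilla, J. P. Moreno, \emph{Mazur intersection properties and differentiability of convex functions in Banach spaces}, J. London Math. Soc. (2) 61 (2000), 531--542.

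\bibitem{GGS} J. R. Giles, D. A. Gregory, B. Sims, \emph{Characterisation of normed linear spaces with Mazur's intersection property}, Bull. Austral. Math. Soc. 18 (1978), 105--123.

\bibitem{GJM} A. S. Granero, M. Jim\'enez Sevilla, J. P. Moreno, \emph{Intersections of closed balls and geometry of Banach spaces}, Extracta Math. 19 (2004), 55--92.

\bibitem{JM} M. Jim\'enez Sevilla, J. P. Moreno, \emph{Renorming Banach spaces with the Mazur intersection property}, J. Funct. Anal. 144 (1997), 486--504.

\bibitem{KG} P. S. Kenderov, J. R. Giles, \emph{On the structure of Banach spaces with Mazur's intersection property}, Math. Ann. 291 (1991), 463--473.

\bibitem{LW} E. B. Leach, J. H. M. Whitfield, \emph{Differentiable functions and rough norms on Banach spaces}, Proc. Amer. Math. Soc. 33 (1972), 120--126.

\bibitem{Ma} S. Mazur, \emph{\"Uber schwache Konvergenz in den R\"aumen $(L^p)$}, Studia Math. 4 (1933), 128--133.

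\bibitem{NP} I. Namioka, R. R. Phelps, \emph{Banach spaces which are Asplund spaces}, Duke Math. J. 42 (1975), 735--750.

\bibitem{Pa} J. R. Partington, \emph{Norm attaining operators}, Israel J. Math. 43 (1982), 273--276.

\bibitem{Ph1} R. R. Phelps, \emph{A representation theorem for bounded convex sets}, Proc. Amer. Math. Soc. 11 (1960), 976--983.

\bibitem{Ph2} R. R. Phelps, \emph{Convex Functions, Monotone Operators and Differentiability}, Lecture Notes in Math. 1364, Springer, Berlin, 1989.

\bibitem{Sc} W. Schachermayer, \emph{Norm attaining operators and renormings of Banach spaces}, Israel J. Math. 44 (1983), 201--212.

\bibitem{St} C. Stegall, \emph{The Radon--Nikod\'ym property in conjugate Banach spaces}, Trans. Amer. Math. Soc. 206 (1975), 213--223.

\bibitem{WZ} J. H. M. Whitfield, V. Zizler, \emph{Uniform Mazur's intersection property of balls}, Canad. Math. Bull. 30 (1987), 455--460.
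\end{thebibliography}

\end{document}
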